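\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\capa}{\mathrm{cap}}

\begin{document}

\title{Exact transition barriers between spatial attractors in sparse place-cell networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The rate at which a network of binary place cells switches between $D$-dimensional maps is computed, to leading exponential order, in the limit of sparse activity and narrow place fields. The exponent is explicit in the noise and in the memory load, which may be extensive. It is proved for the Monte Carlo dynamics itself, without replicas or nucleation theory, outside a region of low noise and high load. The two mechanisms proposed by Monasson and Rosay, coexistence of two bumps and evaporation, are shown to dominate every other route, and the boundary between them is obtained analytically.
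\end{abstract}
\maketitle

A memory retrieved by a noisy attractor neural network \cite{Hopfield82,AGS85} has a finite lifetime: sooner or later a fluctuation carries the activity to another attractor. Continuous attractors have long been used to describe how hippocampal place cells \cite{OKeefe71} encode position \cite{Samsonovich97,Battaglia98}. Each attractor is then the map of one environment, and jumps between maps have been recorded in rats \cite{Jezek11}. In this paper we calculate the rate of such jumps, and determine the route they follow, in a network where a small fraction of the neurons is active.

The closest earlier work is that of Monasson and Rosay. They introduced the model below \cite{MR13}, observed transitions in simulations \cite{MR14}, and attributed them to two saddle points of the free energy \cite{MR15}. One, TS$_2$, has a bump of activity in each of two maps. The other, TS$_1$, has a single weak bump. Their analysis assumes replica symmetry and lets the activity localize in two maps at most. The saddle points are found numerically for $D=1$, and barriers are converted into rates by nucleation theory \cite{Langer69,Cocco17}. Recent studies of related networks concern equilibrium and also assume replica symmetry \cite{Guerra24,Centonze26}. Two questions therefore remain. A cheaper route might involve more maps. Conversely, the true barrier might be higher, since in a disordered system configurations with similar order parameters need not be joined by low-lying paths. We settle both questions in the sparse limit.

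The network has $N$ neurons $\sigma_i=0,1$, of which exactly $fN$ are active. Each of $L\ge2$ maps assigns the neurons to the $N$ sites of a cubic grid on the unit $D$-dimensional torus, through an independent uniform permutation. Two sites are neighbors if their Euclidean distance is less than the radius $r_c$ of a ball of volume $w$. Each map in which two neurons are neighbors adds $1/N$ to their coupling. We write the energy as
\begin{equation}\label{energy}
E(\sigma)=-Nw^2\sum_{\ell=1}^L u^\ell(\sigma)\ ,
\end{equation}
where $(Nw)^2u^\ell$ is the number of active pairs that are neighbors in map $\ell$. At each time step a uniformly chosen active neuron and a uniformly chosen silent one are swapped with the Metropolis probability at temperature $T$. The load is $\alpha=\lim L/N$.

We send $N\to\infty$ first and then $w\to0$, with
\begin{equation}\label{scaling}
f=\kappa w\ ,\quad T=\frac{\theta w}{\lambda}\ ,\quad \alpha=\frac a\lambda\ ,\quad \lambda\equiv\log\frac1w\ .
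\end{equation}
The parameters $\kappa,\theta>0$ and $a\ge0$ are fixed, and $a=0$ includes every finite $L$. On this scale binding energy, noise and crosstalk between maps are comparable. The logarithm is familiar from sparsely coded point attractors \cite{Tsodyks88}. We say that a set of $mwN$ neurons has \emph{mass} $m$.

The answer involves two functions, which we first motivate informally. A filled ball of mass $m$ in map $\ell$ has $u^\ell=g(m)$. Here $g(0)=0$, and $g'(m)$ is the volume common to a ball of volume $m$ and a ball of volume one centered on its surface. The function $g'$ is nondecreasing and concave, and equals $m$ for $m\le2^{-D}$. For larger $m$ it equals $\frac12$ if $D=1$, while for $D=2$
\begin{equation}
\pi g'(m)=\arccos\tfrac1{2\sqrt m}+2m\arcsin\tfrac1{2\sqrt m}-\sqrt{m-\tfrac14}\ .
\end{equation}

The active neurons outside the bumps form a vapor. Each is chosen among about $N$ neurons instead of $wN$, which lowers its free energy by $T\lambda=\theta w$. If a mass $r$ is already active, it also feels a crosstalk field of variance $\alpha w^2r$, which brings a further gain $war/2\theta$. This gain is realized on a fraction $w^{ar/2\theta^2}$ of the network. Such neurons far outnumber the active ones, for all $r\le\kappa$, when $\theta$ exceeds $\theta_g\equiv\sqrt{a\kappa/2}$. We set $\hat\theta=\max(\theta,\theta_g)$ and integrate the gain over $r$. The free energy of bumps of masses $m^\ell$, in units of $Nw^2$ and up to a constant, is then
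\begin{eqnarray}
\cF&=&\Phi\Big(\sum_\ell m^\ell\Big)-\sum_\ell g(m^\ell)\ ,\nonumber\\
\Phi(m)&\equiv&\hat\theta\,m+\frac{a\,m^2}{4\hat\theta}\ .\label{F}
\end{eqnarray}
A similar competition governs the evaporation of a droplet in a finite volume \cite{BCK02,Binder03}. Here the quadratic term is produced by the other memories.

Let $F_n(m)=\Phi(m)-n\,g(m/n)$ be the free energy of $n$ equal bumps of total mass $m$. The derivative $F_1'$ is convex and positive at zero. We assume that maps can be retrieved, meaning that $F_1'$ is negative somewhere in $(0,\kappa)$. It is then negative on exactly one interval $(m_1,m_*)\subset(0,\kappa)$. The mass $m_1$ is that of the critical bump, and $m_*$ that of the retrieved bump. Let $m_2$ minimize $F_2$ on $[2m_1,\kappa]$, and define
\begin{eqnarray}
\Delta_1&=&F_1(m_1)-F_1(m_*)\ ,\nonumber\\
\Delta_2&=&F_2(m_2)-F_1(m_*)\ ,\label{barriers}
\end{eqnarray}
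with $\Delta_2=\infty$ if $2m_1>\kappa$.

Fix a positive tolerance $\eta$ smaller than $g(m_1)$ and $g(m_*)-g(m_1)$. The clump state $\cC^\ell$ is the set of configurations in which $u^\ell$ is within $\eta$ of $g(m_*)$ and every other $u^{\ell'}$ is below $\eta$. A transition between two given maps A and B is a stretch of trajectory from $\cC^A$ to $\cC^B$ that visits neither set in between. The rate $\Gamma$ is the number of transitions per step spent in $\cC^A$, along an infinitely long trajectory.

\medskip\noindent
{\bf Theorem.} \emph{Let $D\ge1$. Assume that maps can be retrieved, and that either (i) $\theta>\theta_g$, or (ii) $m_*=m_2=\kappa$ and $\Delta_2\le\Delta_1$. With probability tending to one over the maps as $N\to\infty$,}
\begin{equation}\label{rate}
\Gamma=\exp\Big\{-\frac{Nw^2}{T}\big[\min(\Delta_1,\Delta_2)+o(1)\big]\Big\}\ ,
\end{equation}
\emph{where $o(1)$ vanishes as $w\to0$. For small $w$, all but an exponentially small fraction of the transitions behave as follows.}

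\emph{If $\Delta_2<\Delta_1$, they keep $\max_\ell u^\ell>g(m_1)$ throughout. They visit a configuration where $u^A$ and one other $u^\ell$ are within $\eta$ of $g(m_2/2)$, and all the others are below $\eta$.}

\emph{If $\Delta_1<\Delta_2$, they visit a configuration where $u^A$ is within $\eta$ of $g(m_1)$ and all the other $u^\ell$ are below $\eta$.}

\emph{The same holds if $\cC^B$ is replaced by $\bigcup_{\ell\ne A}\cC^\ell$.}
\medskip

The complete proof is in the Supplemental Material. The upper bound on $\Gamma$ comes from the weight of a surface enclosing $\cC^A$, with all $L$ maps allowed to carry bumps. It adapts the first-moment estimates used to find free-energy wells in planted inference problems \cite{GZ19,BWZ20}. The lower bound requires actual paths. We change the bumps in small increments and renew the whole vapor after each one, so that it remains adapted to the crosstalk. We then show that these paths are spread widely enough to collect the full entropy of the vapor. Matching bounds of this type have been obtained, by other methods, for spherical spiked matrix models \cite{GGY26}.

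At low noise and load the two-bump route wins in every dimension. As $\hat\theta\to0$ we have $\Delta_1\to g(\kappa)$, whereas $m_*=m_2=\kappa$ and
\begin{equation}
\Delta_2=g(\kappa)-2\,g(\kappa/2)\ .
\end{equation}
Condition (ii) is thus satisfied. The barrier is the cost of cutting the bump in two, and to leading order it depends neither on the noise nor on the load.

Close to the loss of retrieval, $\Delta_1$ vanishes while $\Delta_2$ does not, and the bump evaporates. For $\theta>\theta_g$, at a point where $\Delta_1=\Delta_2$, the $\theta$-derivative of $\Delta_2-\Delta_1$ is $\partial_\theta\Phi(m_2)-\partial_\theta\Phi(m_1)>0$. At fixed load the mechanism therefore changes at most once as the noise increases.

For $D=1$ and $\kappa\ge1$ the formulas are elementary. Put $\gamma=a/2\hat\theta$. Maps can be retrieved when $2\hat\theta+\gamma<1$, and the barrier in (\ref{rate}) is $\min(\Delta_1,\frac18)$. If $\hat\theta+\gamma\kappa\le\frac12$ the retrieved bump holds all the activity, and
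\begin{equation}\label{d1a}
\Delta_1=\frac{\hat\theta^2}{2(1-\gamma)}+\kappa\Big(\frac12-\hat\theta\Big)-\frac{\gamma\kappa^2}2-\frac18\ .
\end{equation}
Otherwise it coexists with a vapor, and
\begin{equation}\label{d1b}
\Delta_1=\frac{(1-\gamma-2\hat\theta)^2}{8\gamma(1-\gamma)}\ .
\end{equation}
The two mechanisms are separated in the $(\alpha,T)$ plane by the algebraic curve $\Delta_1=\frac18$. At zero load it gives
\begin{equation}\label{cross}
\theta=\kappa-\sqrt{\kappa^2-\kappa+\tfrac12}\ .
\end{equation}

Monasson and Rosay used $f=0.1$ and $w=0.05$, that is, $\kappa=2$. For this ratio the theorem covers every temperature at which maps can be retrieved, provided $a\le\frac1{16}$, which translates into $\alpha\lesssim0.02$. Equation (\ref{cross}) gives $T\simeq0.0070$, and they observed both kinds of transition at $T=0.007$ \cite{MR15}. Retrieval ends at $T\simeq0.0083$, to be compared with their value $0.008$ \cite{MR13}. Corrections to the sparse limit decay only logarithmically, so this agreement may be partly accidental.

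Monasson and Rosay also related their two saddle points to the mixed and the uncorrelated activity patterns seen in the recordings of Ref.~\cite{Jezek11}. The theorem makes the prediction of the model more specific. Even if the number of stored environments is extensive, a mixed transition state involves exactly two of them, with equal bumps. In one dimension and for $\kappa\ge1$ its barrier is $Nw^2/8$ to leading order, whatever the activity level.

Several questions are left open. We have no matching bounds when $\theta\le\theta_g$ and (ii) fails. The vapor is then expected to become glassy, as in the sparse submatrix problem \cite{Erba23}, and (\ref{F}) need not control the dynamics. At values of $f$ and $w$ that are not small, the replica calculation of Ref.~\cite{MR15} remains the available estimate. Finally, our accuracy does not resolve the prefactor of $\Gamma$, or the preferred positions at which transitions occur.

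\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplemental Material}\end{center}

\section*{I. Notation and standard tools}

A configuration is identified with its set of $K=fN$ active neurons. Each site has $d$ neighbors, with $d/N\to w$. We fix a large integer $b$ and set
\[
\delta=\kappa/b\ ,\qquad \epsilon=3^{-D}\sqrt\delta/8\ ,\qquad \cN=Nw\lambda\ ,
\]
so that $Nw^2/T=\cN/\theta$. Limits are taken in the order $N\to\infty$, $w\to0$, $\delta\to0$. Constants $c,C$ depend only on $D,\kappa,\theta,a$. The symbol $o(1)$ denotes a quantity that vanishes after the first two limits, uniformly in the sets involved. ``Typically'' means with probability tending to one over the maps as $N\to\infty$. Integer parts are ignored. There are at most $e^{\cN(s+o(1))}$ sets of neurons of mass $s$.

\emph{Capacity} \cite{BdH15}. Let $\omega(\sigma)$ be proportional to $e^{-E(\sigma)/T}$, and define
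\begin{equation}\label{dirichlet}
\capa=\min_\phi\sum_{\{\sigma,\sigma'\}}\frac{\min(\omega(\sigma),\omega(\sigma'))}{K(N-K)}\,\big(\phi(\sigma)-\phi(\sigma')\big)^2\ .
\end{equation}
The sum runs over pairs related by one swap, and the minimum over functions equal to 1 on $\cC^A$ and to 0 on $\cC^B$. By the Dirichlet principle, $\capa/\sum_\sigma\omega(\sigma)$ is the stationary probability that a transition starts at a given step. Hence $\Gamma=\capa/\omega(\cC^A)$. Distinct transitions occupy disjoint times, so the fraction of them that visit a set $\mathcal U$ is at most $\omega(\mathcal U)/\capa$.

\emph{Negative association} \cite{JDP83}. Distribute several fixed lists of numbers among the same neurons by independent uniform permutations, and let $h_i$ be the sum received by neuron $i$. For every nonnegative monotone function $\varphi$ and every set $P$,
\begin{equation}\label{NA}
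\Ex\prod_{i\in P}\varphi(h_i)\le\prod_{i\in P}\Ex\,\varphi(h_i)\ .
\end{equation}

We also use Riesz's inequality \cite{LiebLoss}: among subsets of $\mathbb R^D$ of given volume, a ball maximizes the measure of the pairs closer than a given distance. Finally, a hypergeometric count from $n$ draws deviates from its mean by more than $y$ with probability at most $2e^{-2y^2/n}$ \cite{Hoeffding63}.

\emph{Cells.} Cut the torus into equal cubes of side between $r_c$ and $2r_c$. The neurons placed in one cube by one map form a \emph{cell}, of mass at most $C$. The neighbors of a site lie in $3^D$ cubes. By the hypergeometric bound and a union bound, typically
\begin{equation}\label{cells}
\mbox{any two distinct cells share a mass at most } Cw\ .
\end{equation}
If $j$ cells each contain an active mass at least $y$, then $jy\le\kappa+Cj^2w$. For fixed $y$ and small $w$, every configuration therefore has fewer than $2\kappa/y$ such cells, all maps included.

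\emph{Crosstalk.} Let $S$ be a set of at most $2\kappa/\epsilon$ maps. A set of neurons is \emph{light} if it has mass less than $\epsilon$ in every cell of every map outside $S$. Let $I^\ell_{ij}=1$ if $i,j$ are neighbors in map $\ell$, and $I^\ell_{ij}=0$ otherwise. Define
\[
h_i(R)=\frac1{wN}\sum_{j\in R\setminus\{i\}}\ \sum_{\ell\notin S}\Big(I^\ell_{ij}-\frac d{N-1}\Big)\ ,\qquad
X(P,R)=\frac1{wN}\sum_{i\in P}h_i(R)\ ,\qquad X(R)=\tfrac12X(R,R)\ .
\]
The fields $h_i(R)$ sum to zero over all $N$ neurons. The subtracted term shifts each $u^\ell$ by the same constant, of order $w$. We can thus normalize $\omega$, independently of $S$, so that
\begin{equation}\label{omega}
\frac\theta\cN\log\omega(\sigma)=\sum_{\ell\in S}u^\ell(\sigma)+X(\sigma)-\Phi(\kappa)+o(1)\ .
\end{equation}

\section*{II. Statistics of the crosstalk}

We write $\Ex_U$ for the expectation conditional on the maps in $S$ and on the positions of the neurons of $U$ in all maps. Let $R\subset U$ have mass $r$. The pair $(R,U)$ is \emph{regular} if, for $i\notin U$,
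\begin{equation}\label{regular}
\Big|\log\Ex_U\,e^{t\lambda h_i(R)}-\tfrac12art^2\lambda\Big|\le1\qquad\mbox{for all }|t|\le\delta^{-1/2}\ .
\end{equation}
Regularity depends only on the positions of $U$.

\medskip\noindent
{\bf Lemma 1.} \emph{Typically the following hold for all $S$ and all light $R$ of mass $r\le3\kappa$.}

(a) \emph{$(R,U)$ is regular for every $U\supset R$ of mass at most $3\kappa$.}

(b) \emph{$|X(P,R)|\le C\sqrt\delta$ for every $P$ disjoint from $R$ and of mass at most $\delta$.}

(c) \emph{$|X(R)|\le C\delta^{3/2}$ if $r\le\delta$.}

(d) \emph{$X(R)=o(1)$ if $R$ is covered by at most $2\kappa/\epsilon^2$ cells of maps in $S$.}

\medskip\noindent
\emph{Proof. Step 1: variances.} Fix $S,R,U$ and a map $\ell\notin S$. Let $n(x)$ count the neighbors of site $x$ that are occupied by $R$. Put $\zeta(x)=n(x)-|R|d/N$ and $\|\zeta\|^2=N^{-1}\sum_x\zeta(x)^2$. Let $Nw^2v_\ell$ be the variance of $n(x)$ when $x$ is uniform on the sites not occupied by $U$. Call the map \emph{rough} if $\max_x|\zeta(x)|>N^{3/4}$, and set
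\[
Z_\ell=|v_\ell-r|+v_\ell\,{\bf 1}_{\rm rough}\ .
\]

The $n(x)$ are hypergeometric counts of variance $Nw^2(r+O(w))$. Their covariance is $O(Nw^2)$ for the fraction $O(w)$ of pairs of sites closer than $2r_c$, and $O(Nw^3)$ for the other pairs. Their joint fourth cumulants are $O(N)$. For large $N$, the variable $\|\zeta\|^2/Nw^2$ therefore has mean $r+O(w)$ and variance $O(w)$. The sites occupied by $U$ contribute $O(w)$ to its mean. Since $\sum_x\zeta(x)=0$, the Cauchy--Schwarz inequality shows that recentering on the free sites has a still smaller effect. Thus $\Ex|v_\ell-r|\le C\sqrt w$.

Moving one neuron of $R$ changes $\|\zeta\|$ by at most $2\sqrt w$. By Azuma's inequality, $\|\zeta\|$ exceeds its mean by $y$ with probability at most $e^{-y^2/(8|R|w)}$. As $v_\ell\le2\|\zeta\|^2/Nw^2$, we get $\Ex\,e^{3cZ_\ell}\le C$ for some $c>0$. The probability of being rough vanishes as $N\to\infty$. Hence $\Ex Z_\ell\le C\sqrt w$, and
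\[
\Ex\,e^{cZ_\ell}\le1+c\,(\Ex Z_\ell)^{1/2}\big(\Ex\,Z_\ell e^{2cZ_\ell}\big)^{1/2}\le1+Cw^{1/4}\ .
\]
The maps are independent and $L\le N$. So, except with probability $e^{-Nw^{1/4}}$,
\begin{equation}\label{sumZ}
\sum_{\ell\notin S}Z_\ell\le CNw^{1/4}\ .
\end{equation}
There are at most $e^{C\cN}$ triples $(S,R,U)$, and $\cN\ll Nw^{1/4}$. Typically (\ref{sumZ}) thus holds for all of them.

\emph{Step 2: centered fields.} Let $\tilde h_i=h_i(R)-\Ex_Uh_i(R)$. Under $\Ex_U$, the variable $t\lambda\tilde h_i$ is a sum of independent centered terms $\xi_\ell$ of variance $t^2\lambda^2v_\ell/N$. If map $\ell$ is not rough, $|\xi_\ell|$ is uniformly small as $N\to\infty$, and $\log\Ex_Ue^{\xi_\ell}$ is asymptotically half this variance. If it is rough, lightness gives $|\xi_\ell|\le3^D\epsilon|t|\lambda\le\lambda/8$. Then $\log\Ex_Ue^{\xi_\ell}$ lies between zero and $w^{-1/8}$ times half the variance. Summing over $\ell$ and using (\ref{sumZ}), we find
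\begin{equation}\label{centered}
\Big|\log\Ex_U\,e^{t\lambda\tilde h_i}-\tfrac12art^2\lambda\Big|\le Ct^2\lambda^2w^{1/8}=o(1)\ .
\end{equation}

\emph{Step 3: uniform bounds.} Take $U=R$, and let $P$ be disjoint from $R$ with mass $s\le3\kappa$. Define $\tilde X(P,R)$ from the centered fields. Conditionally on positions of $R$ for which (\ref{centered}) holds, (\ref{NA}) gives
\[
\mathbb P\big(|\tilde X(P,R)|>y\big)\le2\exp\Big[\cN\big(-ty+\tfrac12arst^2+o(1)\big)\Big]\ .
\]
We choose $t=\delta^{-1/2}$ and sum over the $e^{\cN(r+s+o(1))}$ choices of $S,R,P$. Typically, for all light $R$ and all $P$,
\begin{equation}\label{tildeX}
|\tilde X(P,R)|\le(r+s)\sqrt\delta+\frac{ars}{2\sqrt\delta}+o(1)\ .
\end{equation}
If $P\cup R$ is covered as in (d), there are only $e^{o(\cN)}$ choices, and they are determined by the maps in $S$. Letting $t\to0$ slowly then gives $\tilde X(P,R)=o(1)$.

It remains to remove the centering. Because the fields sum to zero,
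\begin{equation}\label{mean}
\Ex_Uh_i(R)=-\frac{wN}{N-|U|}\big[2X(R)+X(U\setminus R,R)\big]\ .
\end{equation}
In particular $X(P,R)=\tilde X(P,R)+O(w)X(R)$. Moreover, $X(R)$ is twice the average of $X(R\setminus R',R')$ over all $R'\subset R$, and subsets of light sets are light. The maximum $\Xi$ of $|X(R)|$ over light sets of mass at most $3\kappa$ therefore satisfies $\Xi\le C\delta^{-1/2}+Cw\,\Xi$. It stays bounded as $w\to0$, so $X(P,R)-\tilde X(P,R)=o(1)$. Now (\ref{tildeX}) gives (b), and the averaging identity gives (c) and (d). Finally, (\ref{mean}) is $O(w)$ at fixed $\delta$, so (\ref{centered}) implies (a). \hfill$\square$

\medskip
For a regular pair, (\ref{NA}) and (\ref{regular}) give a bound that we use repeatedly:
\begin{equation}\label{annealed}
\Ex_U\sum_{P}e^{\cN X(P,R)/\hat\theta}\le z(s,r)\,e^{o(\cN)}\ ,\qquad z(s,r)\equiv e^{\cN s\,\Phi'(r)/\hat\theta}\ .
\end{equation}
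The sum runs over the sets $P$ of mass $s$ disjoint from $U$.

\medskip\noindent
{\bf Lemma 2.} \emph{Let $\theta>\theta_g$. Typically, for every light $R$ of mass $r\le\kappa$, at least $Nw^{q+o(1)}$ neurons outside $R$ satisfy}
\begin{equation}\label{candidate}
h_i(R)\ge ar/\theta-\lambda^{-1/4}\ ,
\end{equation}
\emph{where $q=ar/2\theta^2\le\theta_g^2/\theta^2<1$.}

\medskip\noindent
\emph{Proof.} Condition on positions for which $(R,R)$ is regular, and tilt the law of $h_i$ by $e^{\lambda h_i/\theta}$. Apply (\ref{regular}) at $t=1/\theta$ and $t=1/\theta\pm\lambda^{-1/2}$. It shows that $e^{\pm\sqrt\lambda(h_i-ar/\theta)}$ has tilted mean at most $C$. So $|h_i-ar/\theta|\le\lambda^{-1/4}$ with tilted probability at least $\frac12$. Undoing the tilt, (\ref{candidate}) has probability at least $w^{q+o(1)}$. By (\ref{NA}), the number of neurons satisfying (\ref{candidate}) obeys the Chernoff bound. It falls below half its mean with probability at most $\exp(-Nw^{q+o(1)})$. Since $q$ is bounded away from 1, this survives a union bound over the $e^{C\cN}$ choices of $S$ and $R$. \hfill$\square$

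\section*{III. Upper bound on the Boltzmann weights}

\noindent
{\bf Lemma 3.} \emph{Typically, masses $m^\ell\ge0$ can be assigned to every configuration so that $|g(m^\ell)-u^\ell|\le C\epsilon$ for all $\ell$, $\sum_\ell m^\ell\le\kappa+o(1)$, and}
\begin{equation}\label{upper}
\sum_\sigma\omega(\sigma)\,e^{\cN\cF(\sigma)/\theta}\le e^{C\sqrt\delta\,\cN}\ .
\end{equation}
\emph{Here $\cF(\sigma)$ is (\ref{F}) evaluated at these masses. This holds for every $\theta>0$.}

\medskip\noindent
\emph{Proof.} Given $\sigma$, let $S$ be the set of maps that have a cell of active mass at least $\epsilon$. Then $|S|\le2\kappa/\epsilon$ and $\sigma$ is light. For $\ell\notin S$ we have $u^\ell\le C\epsilon$, and we set $m^\ell=0$. For $\ell\in S$, let $Q^\ell$ consist of the active neurons lying in cells of map $\ell$ of active mass at least $\epsilon^2$. The union $Q$ of these sets is covered by at most $2\kappa/\epsilon^2$ cells. Call its mass $m$. By (\ref{cells}), the masses of the $Q^\ell$ add up to at most $m+o(1)$.

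Pairs with a member outside $Q^\ell$ contribute at most $C\epsilon^2$ to $u^\ell$. For small $w$, the boundedly many cubes that contain $Q^\ell$ can be unfolded from the torus into $\mathbb R^D$ without changing which sites are neighbors. Replace each site by its elementary grid cube and apply Riesz's inequality. This gives $u^\ell\le g(\mbox{mass of }Q^\ell)+C\epsilon^2$. With this constant $C$, define $m^\ell$ by $g(m^\ell)=\max(u^\ell-C\epsilon^2,0)$. Then
\[
\sum_\ell m^\ell\le m+o(1)\ ,\qquad \sum_{\ell\in S}u^\ell\le\sum_\ell g(m^\ell)+C\epsilon\ .
\]
By (\ref{omega}), and because $\Phi$ is increasing, it remains to prove
\begin{equation}\label{toshow}
\sum_\sigma\exp\Big\{\frac\cN\theta\big[X(\sigma)-\Phi(\kappa)+\Phi(m)\big]\Big\}\le e^{C\sqrt\delta\,\cN}\ .
\end{equation}
We may replace $\theta$ by $\hat\theta$ here, since $\sum_j y_j^{\hat\theta/\theta}\le(\sum_j y_j)^{\hat\theta/\theta}$ for positive $y_j$.

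Cut $\sigma\setminus Q$ into at most $b$ sets $V_j$, of masses $s_j$ equal to $\delta$ except for a smaller last one. Let $R_j=Q\cup V_1\cup\dots\cup V_{j-1}$ have mass $r_j$. By Lemma 1, every $(R_j,R_j)$ is regular and
\[
X(\sigma)=X(Q)+\sum_jX(V_j)+\sum_jX(V_j,R_j)\le\sum_jX(V_j,R_j)+C\sqrt\delta\ .
\]
Now fix $S$, the maps in $S$, and $Q$. Sum $\prod_je^{\cN X(V_j,R_j)/\hat\theta}$ over all sequences $(V_j)$ for which these pairs are regular. Apply (\ref{annealed}) to each $V_j$, starting from the last. The expectation of the sum is at most $e^{o(\cN)}\prod_jz(s_j,r_j)$, and by convexity of $\Phi$
\[
\prod_jz(s_j,r_j)\le e^{\cN[\Phi(\kappa)-\Phi(m)]/\hat\theta}\ .
\]
There are only $e^{o(\cN)}$ choices of $S$ and $Q$. Markov's inequality for the total sum gives (\ref{toshow}). \hfill$\square$

\section*{IV. Construction of the transition paths}

\noindent
{\bf Lemma 4.} \emph{Let a polygonal curve join $(m_*,0)$ to $(0,m_*)$ in the triangle $m^A,m^B\ge0$, $m^A+m^B\le\kappa$, with $\cF\le F^\ddagger$ along it. Assume that $\theta>\theta_g$, or that $m^A+m^B=\kappa$ on the whole curve. Typically}
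\begin{equation}\label{lower}
\capa\ge e^{-\cN(F^\ddagger+C\sqrt\delta)/\theta}\ ,\qquad \omega(\cC^A)\ge e^{-\cN(F_1(m_*)+C\sqrt\delta)/\theta}\ .
\end{equation}

\noindent
\emph{Proof.} Take $S=\{A,B\}$ and first suppose $\theta>\theta_g$. We construct a random path from $\cC^A$ to $\cC^B$ and bound the probability that it visits a given configuration. The insertion step resembles the greedy construction of dense submatrices \cite{GL18}, and the last step is the usual flow argument \cite{Sinclair92}.

\emph{Step 1: schedule.} A \emph{block} is a set of $k=\delta wN$ neurons. Order the neurons by distance from a fixed point of map A, and cut the first $K$ into $b$ consecutive blocks, called \emph{shells}. Do the same in map B, skipping the neurons already used. By (\ref{cells}) the skipped mass is $O(w)$. The first $j$ shells of either map thus have $u=g(j\delta)+o(1)$ in that map, and mass $O(w)$ in any cell of another map.

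A \emph{state} consists of $b$ active blocks: the first few shells of A, the first few of B, and \emph{vapor blocks} disjoint from all shells. We keep a record of \emph{links} between blocks. When a vapor block is inserted, it is linked to all the blocks that are active at that moment. When it is removed, its links are deleted. Switching a shell on or off does not change the links.

Start with shells of A of total mass within $\delta$ of $m_*$, and insert vapor blocks until the mass is $\kappa$. This is the initial state. Then follow the curve within $O(\delta)$ by moves that replace one active block with another. After each move, remove and replace every vapor block in turn. At the end of such a renewal, the links are exactly the pairs of active blocks that are not both shells. In any state, all missing or extra links involve the one or two shells just switched. A vapor block is always linked to a mass at most $\kappa$. The schedule is deterministic, and its length does not depend on $N$ or $w$.

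\emph{Step 2: choice of the blocks.} Call a block \emph{dispersed} if it has mass less than $\epsilon/2b$ in every cell of every map. Any union of shells and of at most $b+1$ dispersed blocks is light. Suppose a block is to be inserted, and let $R$ be the active set. The candidates are the neurons outside $R$ and outside all shells that satisfy (\ref{candidate}). By Lemma 2 there are at least $Nw^{q+o(1)}\gg wN$ of them. Each cell thus contains a vanishing fraction of the candidates. By the hypergeometric bound, at least half of the blocks of candidates are dispersed. We choose one of these, $P$, uniformly.

The probability of this choice is at most $e^{-\cN\delta(1-q)+o(\cN)}$. By (\ref{candidate}) we have $X(P,R)/\theta\ge2q\delta-o(1)$, while $z(\delta,r)=e^{\cN\delta(1+q)}$. Hence
\begin{equation}\label{insert}
\mbox{Prob}(P\,|\,R)\le e^{o(\cN)}\,\frac{e^{\cN X(P,R)/\theta}}{z(\delta,r)}\ .
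\end{equation}

\emph{Step 3: spreading.} To a list of $n$ vapor blocks, at a given stage of the schedule, we attach the weight
\[
W=e^{-\cN\delta n}\prod_{{\rm links}\ \{P,P'\}}\exp\Big[\cN\Big(\frac{X(P,P')}\theta-\frac{a\delta^2}{2\theta^2}\Big)\Big]\ .
\]
We claim that, after discarding paths of vanishing total probability, the probability $\nu$ of every list at every stage satisfies
\begin{equation}\label{spread}
\nu\le e^{\chi\cN}\,W\ ,\qquad 0\le\chi=o(1)\ .
\end{equation}
This is true of the empty list. An insertion multiplies $W$ by $e^{\cN X(P,R)/\theta}/z(\delta,r)$, so it preserves (\ref{spread}) by (\ref{insert}).

Consider the removal of a block linked to a set $R$ of mass $r$. Let $U$ be the union of all shells and of the remaining vapor blocks, and let $W'$ be the weight of the remaining list. Summing (\ref{spread}) over the removed block gives $\nu'\le e^{\chi\cN}W'Y$, where
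\[
Y=\sum_{P\cap U=\emptyset}\frac{e^{\cN X(P,R)/\theta}}{z(\delta,r)}\le\prod_{i\notin U}\Big(1+w^{1+q}e^{\lambda h_i(R)/\theta}\Big)\ .
\]
The inequality follows by expanding the product, since $1/z(\delta,r)=w^{(1+q)k}$. Choose $p\in(1,2]$ with $p\,\theta_g^2\le\theta^2$, so that $pq\le1$. We use $(1+y)^p\le1+4y+4y^p$, together with (\ref{NA}) and (\ref{regular}). For a regular pair $(R,U)$,
\[
\Ex_UY^p\le\big(1+Cw+Cw^{\,p(1+q)-p^2q}\big)^N\le e^{CwN}=e^{o(\cN)}\ ,
\]
because $p(1+q)-p^2q=1+(p-1)(1-pq)\ge1$.

Next sum $W'Y^p$ over all lists of disjoint dispersed blocks outside the shells. The weight $W'$ is a product of one factor $e^{\cN X(V_j,R_j)/\theta}/z(\delta,r_j)$ for each block $V_j$. Here $R_j$ is the part linked to $V_j$ of the union $U_j$ of the shells and the earlier blocks. By Lemma 1 we may restrict the sum to lists for which $(R,U)$ and all $(R_j,U_j)$ are regular, and then drop the requirement of dispersion. The last bound and repeated use of (\ref{annealed}) show that this sum has expectation at most $e^{o(\cN)}$. Typically, therefore, $\sum W'Y^p\le e^{\chi_0\cN}$, with $\chi_0=o(1)$ positive and independent of $N$.

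Put $\chi'=(\chi+2\chi_0)/(p-1)$, and discard the paths for which $Y>e^{\chi'\cN}$. Their probability is at most
\[
e^{\chi\cN}\,e^{-(p-1)\chi'\cN}\sum W'Y^p\le e^{-\chi_0\cN}\ .
\]
The other paths satisfy (\ref{spread}) with $\chi+\chi'$ in place of $\chi$. The number of stages is bounded, so the claim follows. We condition on not being discarded, which at most doubles all probabilities.

\emph{Step 4: comparison with the Boltzmann weight.} Consider a state $\sigma$ with shell masses $m^A,m^B$, and let $m=m^A+m^B$. It has $(\kappa^2-m^2)/2\delta^2+O(1/\delta)$ links. The sum of $X(P,P')$ over the links differs from $X(\sigma)$ by three terms. Pairs within the union of the active shells give $o(1)$, by Lemma 1(d). Pairs within single vapor blocks give $O(b\,\delta^{3/2})$, by (c). Missing and extra links give $O(\sqrt\delta)$, by (b). Thus
\[
\frac\theta\cN\log W=X(\sigma)-\Phi(\kappa)+\Phi(m)+O(\sqrt\delta)\ .
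\]
We also have $u^A+u^B\ge g(m^A)+g(m^B)-o(1)$, and a configuration arises from at most $b^K=e^{o(\cN)}$ lists. By (\ref{omega}) and (\ref{spread}), the probability of $\sigma$ at this stage is at most
\begin{equation}\label{stage}
\omega(\sigma)\,\exp\Big\{\frac\cN\theta\big[\cF(m^A,m^B)+C\sqrt\delta\big]\Big\}\ .
\end{equation}
If $m^A+m^B=\kappa$ on the whole curve, we only exchange shells and need no vapor. Then (\ref{stage}) follows for every $\theta$ from (\ref{omega}) and Lemma 1(d).

In both cases the initial and final states belong to $\cC^A$ and $\cC^B$ for small $\delta$, by (\ref{cells}) and dispersion. Summing (\ref{stage}) over the initial states gives the second inequality in (\ref{lower}).

\emph{Step 5: single swaps.} Join successive states by at most $k$ swaps. An intermediate configuration $\tau$ has the same $u^A$, $u^B$ and $X$ as the preceding state up to $C\sqrt\delta$, by Lemma 1(b,c). At most $e^{\cN(\delta+o(1))}$ configurations lie within $k$ swaps of $\tau$. The path therefore visits any $\tau$ with probability at most $G\,\omega(\tau)$, where $G=e^{\cN(F^\ddagger+C\sqrt\delta)/\theta}$. It uses a swap $\{\tau,\tau'\}$ with probability at most $G\min(\omega(\tau),\omega(\tau'))$.

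For small $w$ the path has at most $N$ steps. Let $\phi$ be admissible in (\ref{dirichlet}). By the Cauchy--Schwarz inequality, the sum of $(\phi(\tau)-\phi(\tau'))^2$ over the distinct swaps of the path is at least $1/N$. Averaging over the path gives $\capa\ge1/(N^3G)$, which is the first inequality in (\ref{lower}). \hfill$\square$

\section*{V. Proof of the theorem}

\emph{Shape of $g$.} Take polar coordinates at a point on the surface of a ball of volume $m$, with angle $\psi$ measured from the inward normal. The chord in direction $\psi$ has length proportional to $m^{1/D}\cos\psi$. So $g'(m)$ is half the average of $\min(2^Dm\cos^D\psi,1)$ over the inward directions. It is nondecreasing and concave, and equals $m$ for $m\le2^{-D}$. It follows that $g$ is convex, that $g'(m)>g(m)/m$, and that $g(m)/m$ is strictly increasing.

\emph{Lower bound on the capacity.} We apply Lemma 4 to two curves. The first runs along the axes through the origin, and the maximum of $\cF$ on it is $F_1(m_1)$. The second joins $(m_*,0)$, $(m_2,0)$, $(0,m_2)$ and $(0,m_*)$. On its outer segments $\cF\le F_1(m_2)\le F_2(m_2)$, since $F_1$ decreases on $[m_1,m_*]$ and increases on $[m_*,\kappa]$. On the middle segment $\cF\le F_2(m_2)$ by convexity of $g$. Under (i) both curves are allowed. Under (ii) the second is allowed and is at least as good as the first. Thus (\ref{lower}) holds with
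\[
F^\ddagger=\min\big(F_1(m_1),F_2(m_2)\big)\ .
\]

\emph{Upper bounds.} For the masses of Lemma 3, put $x=\max_\ell m^\ell$ and $M=\sum_\ell m^\ell$. Since $g(m)/m$ is increasing, whatever the number of bumps,
\[
\cF\ge H(x,M)\equiv\Phi(M)-M\,\frac{g(x)}x\ .
\]
The function $H$ is continuous on a compact domain. The errors in Lemma 3 therefore affect the following bounds by amounts that vanish with $\delta$, and we omit them.

Let $\mathcal D$ be the set of configurations where $u^A$ exceeds $g(m_1)$ and every other $u^\ell$. It contains $\cC^A$ and is disjoint from the other clump states. One swap changes each $u^\ell$ by at most $\kappa/Nw$. Any configuration from which a swap leaves $\mathcal D$ thus belongs to one of two sets, in which equalities are understood up to $2\kappa/Nw$:
\[
\Sigma_1=\big\{\max_\ell u^\ell=g(m_1)\big\}\ ,\qquad
\Sigma_2=\big\{\mbox{the two largest $u^\ell$ are equal, and at least $g(m_1)$}\big\}\ .
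\]
Taking $\phi={\bf 1}_{\mathcal D}$ in (\ref{dirichlet}) gives $\capa\le\omega(\Sigma_1)+\omega(\Sigma_2)$.

On $\Sigma_1$ we have $x=m_1\le M$. Since $\Phi'(M)\ge\Phi'(m_1)=g'(m_1)>g(m_1)/m_1$, the function $H(m_1,M)$ is strictly increasing in $M$. Hence $H\ge F_1(m_1)$, with equality only at $M=m_1$.

On $\Sigma_2$ we have $m_1\le x\le M/2$, so this set is empty if $2m_1>\kappa$. Otherwise $H\ge F_2(M)\ge F_2(m_2)$, and the first inequality is strict unless $x=M/2$.

On $\cC^A$ we have $m_1\le x\le M$, so $H\ge F_1(M)\ge F_1(m_*)$.

By (\ref{upper}), these three estimates match (\ref{lower}). Letting $\delta\to0$, we obtain $\capa=e^{-\cN(F^\ddagger+o(1))/\theta}$ and $\omega(\cC^A)=e^{-\cN(F_1(m_*)+o(1))/\theta}$. Their ratio is (\ref{rate}). Enlarging the target to $\bigcup_{\ell\ne A}\cC^\ell$ can only increase the capacity, and ${\bf 1}_{\mathcal D}$ remains admissible, so the same estimates hold.

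\emph{Mechanism.} By (\ref{upper}), if $\cF\ge F^\ddagger+c'$ on a set $\mathcal U$ for some fixed $c'>0$, then $\omega(\mathcal U)/\capa$ is exponentially small for small $\delta$ and $w$. Almost all transitions avoid such a set, and every transition must leave $\mathcal D$.

If $\Delta_1<\Delta_2$, they avoid $\Sigma_2$, as well as the part of $\Sigma_1$ where $M$ is not close to $m_1$. They leave $\mathcal D$ with $m^A$ close to $m_1$ and with small total mass in the other maps.

If $\Delta_2<\Delta_1$, they avoid $\Sigma_1$, so $\max_\ell u^\ell$ stays above $g(m_1)$. Furthermore,
\begin{equation}\label{endpoint}
F_2(2m_1)\ge2F_1(m_1)>F_1(m_1)\ ,
\end{equation}
so $F_2(m_2)<F_2(2m_1)$. As $F_2'$ is convex, the minimizer $m_2$ is unique. Almost all transitions therefore leave $\mathcal D$ with $(x,M)$ close to $(m_2/2,m_2)$. Map A and one other map then carry masses close to $m_2/2$, and the remaining total mass is small. \hfill$\square$

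\section*{VI. One-dimensional maps}

Let $D=1$ and $\kappa\ge1$. Then $g(m)=m^2/2$ for $m\le\frac12$ and $g(m)=\frac m2-\frac18$ beyond, so
\[
F_1'(m)=\hat\theta+\gamma m-\min(m,\tfrac12)\ .
\]
Retrieval is equivalent to $2\hat\theta+\gamma<1$. It implies $\gamma\le\hat\theta/\kappa<\frac12$. We find $m_1=\hat\theta/(1-\gamma)$ and $m_*=\min(\kappa,(\frac12-\hat\theta)/\gamma)$, which give (\ref{d1a}) and (\ref{d1b}).

On $[2m_1,1]$ the function $F_2$ is concave, and the endpoint $2m_1$ is irrelevant by (\ref{endpoint}). On $[1,\kappa]$ we have $F_2=F_1+\frac18$. If $m_*\ge1$, the barrier is therefore $\min(\Delta_1,\frac18)$. If $m_*<1$, then $\Delta_1$ is the area of a triangle of base less than 1 and height less than $\gamma/2<\frac14$. So $\Delta_1<\frac18$, and the same formula holds.

Finally, let $\kappa=2$ and $\theta\le\theta_g=\sqrt a\le\frac14$. Then $\gamma=\theta_g/2$ and $m_*=\kappa$, and (\ref{d1a}) gives $\Delta_1>\frac78-3\theta_g\ge\frac18$. Condition (ii) holds, so the theorem covers every retrieval temperature when $a\le\frac1{16}$.

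\end{document}
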